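\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_\ell}
\newcommand{\Fl}{\overline{\mathbf{F}}_\ell}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bpi}{\bar\pi}
\newcommand{\bsi}{\bar\sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
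\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\newcommand{\Proof}{\noindent{\it Proof --- \ }}
\newcommand{\cqfd}{\hfill $\Box$ \bigskip}

\title{\bf A Brauer--Nesbitt theorem for $p$-adic $GL(m)$\\
and for affine Hecke algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be an integral irreducible $\ell$-adic representation of
$GL(m,F)$ such that $\pi\times\pi$ is irreducible. We attach to $\pi$ an
analogue of the product of the hook lengths of a partition, and we show that
it behaves as a Schur element. If it is prime to $\ell$, then $\pi$ remains
irreducible modulo $\ell$. For such $\pi$, the irreducibility of products and
the poles of intertwining operators modulo $\ell$ can be read in
characteristic $0$. The irreducibility theorem also holds for affine Hecke
algebras at roots of unity, in every characteristic. On the resulting simple
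modules, Zelevinsky's involution is given by the algorithm of Moeglin and
Waldspurger.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements
and characteristic $p$, and let $\ell\neq p$ be a prime. Zelevinsky's
classification \cite{Ze} of the irreducible complex representations of
$GL(m,F)$ was extended to characteristic $\ell$ by Vign\'eras \cite{V98} (see
also \cite{MS14}). On Iwahori-fixed vectors, reduction modulo $\ell$ turns
the parameter $q$ of the affine Hecke algebra into a root of unity. This led
Leclerc, Thibon and Vasserot \cite{LTV} to compute Zelevinsky's involution at
roots of unity.

A basic question in this theory is to decide which irreducible
representations remain irreducible modulo $\ell$. This is the case for the
cuspidal representations \cite{V96} and for the representations $Z(\Delta)$
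attached to one segment \cite{MS14}. For affine Hecke algebras at a complex
root of unity the answer is encoded in affine Kazhdan--Lusztig polynomials,
by Ariki's theorem \cite{Ar}. In characteristic $\ell$, Williamson \cite{Wi}
has found simple modules which become reducible however large the order of
the parameter may be. So no criterion involving only this order can apply to
all simple modules.

For a finite group $G$ one has the theorem of Brauer and Nesbitt \cite{BN}:
a character $\chi$ remains irreducible if $\ell$ does not divide its Schur
element $|G|/\chi(1)$. For a symmetric group this number is a product of hook
lengths. We prove a theorem of the same kind for the irreducible
representations $\pi$ of $GL(m,F)$ which are {\em real} (or
$\Box$-irreducible), meaning that the induced representation $\pi\times\pi$
is irreducible. This class contains all unitary representations \cite{Be},
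all generic ones \cite{Ze}, the ladders \cite{LM16}, and the representations
corresponding to cluster monomials \cite{KKKO18}. Suppose for instance that
the cuspidal support of $\pi$ consists of integral powers of $\nu=|\det|$.
The role of the Schur element is then played by
\begin{equation}\label{HOOK}
h_\pi=\prod_{j\ge1}\,(q^j-1)^{d_j},
\end{equation}
where $d_j\ge 0$ is the order of vanishing of a composition of two normalized
intertwining operators, and $d_j=0$ whenever $\pi\nu^j\times\pi$ is
irreducible.

Our results, which hold for every $\ell\ne p$ and every cuspidal support, are
as follows.
(i) The image of the integral Hecke algebra acting on a lattice of $\pi$
contains $h_\pi$ times the full matrix algebra. In particular $\pi$ remains
irreducible if $h_\pi$ is prime to $\ell$. This condition holds if and only
if $\pi\times\pi$ remains irreducible, and if and only if $\pi\chi\times\pi$
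is irreducible for every unramified character $\chi$ congruent to $1$
(Theorem~\ref{TH1}).
(ii) For such a $\pi$, and for any $\sigma$ with irreducible reduction, we
express the irreducibility of the product of the two reductions, and the
order of the pole of its intertwining operator, in terms of characteristic
$0$ (Theorem~\ref{TH2}).
(iii) Statement (i) holds for affine Hecke algebras over any discrete
valuation ring (Theorem~\ref{TH3}). This extends the notion of $n$-core from
partitions to multisegments. The corresponding simple modules at an $n$th
root of unity have the same character in all characteristics, and on them the
involution of \cite{LTV} is the reduction modulo $n$ of the involution of
Moeglin and Waldspurger \cite{MW}.

The proofs are short, and use neither geometry nor cluster algebras. The
starting point is an idea of Kang, Kashiwara, Kim and Oh \cite{KKKO15},
carried over to $p$-adic groups by Lapid and M\'{\i}nguez \cite{LM18}: for
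real $\pi$, the normalized intertwining operator of $\pi\times\pi$ is both a
scalar and a natural transformation. We apply this to lattices instead of
subrepresentations, and compute the valuation of the scalar from the
Plancherel measure. Intertwining operators with general coefficients are due
to Dat \cite{Da}, and Droschl \cite{Dr} has used them to study real
representations in characteristic $\ell$. The closest earlier result that we
know of is that of McNamara \cite{Mc}: for symmetric quiver Hecke algebras,
the modules attached to cluster monomials are simple in every characteristic.
Here $\pi$ need not be a cluster monomial, the order of the parameter may
drop, and the conclusion concerns the whole representation, including the
constituents which have no Iwahori-fixed vector.

We do not settle the general question. Nothing is proved about the reduction
of representations which are not real, and the condition on $h_\pi$, while
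necessary for $\pi\times\pi$ to remain irreducible, is not necessary for
$\pi$ alone. Nor do we prove that every real representation in characteristic
$\ell$ can be lifted.

Section~\ref{SECT2} recalls what we need about intertwining operators and
defines the defect of a real representation. Section~\ref{SECT3} proves the
Schur relations and the main theorem. Section~\ref{SECT4} deals with
products. Section~\ref{SECT5} treats affine Hecke algebras and Zelevinsky's
involution.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intertwining operators}\label{SECT2}

\subsection{}
Put $G_m=GL(m,F)$ and $\Gamma_m=GL(m,O_F)$, where $O_F$ is the ring of
integers of $F$. We fix an isomorphism $\Ql\cong\Cb$, hence a square root of
$p$ in $\Ql$. In Sections \ref{SECT2} to \ref{SECT4}, all rings of
coefficients are algebras over $\Zb[1/\sqrt p\,]$ and all representations are
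smooth. Let $v$ be the valuation of $\Ql$. A {\em unit} is an element of
valuation $0$, and $a\equiv1$ means $v(a-1)>0$.

Let $\pi$ and $\sigma$ be representations of $G_m$ and $G_{m'}$. The
normalized induced representation $\pi\times\sigma$ consists of the smooth
functions $f:G_{m+m'}\to\pi\otimes\sigma$ with the usual equivariance on the
left under the upper block triangular subgroup. For an invertible scalar $a$
we set $\pi_a=\pi\otimes a^{\val\circ\det}$, so that
$\pi\nu^j=\pi_{q^{-j}}$. By restricting functions to $\Gamma_{m+m'}$, we
identify the spaces of all the $\pi_a\times\sigma$ with that of
$\pi\times\sigma$.

Let $E$ be a finite extension of $\Qb_\ell$, with ring of integers $\Oc$ and
uniformizer $\varpi$. A {\em lattice} in an admissible $E$-representation
$\pi$ is a stable $\Oc$-submodule $M$ such that, for every open pro-$p$
subgroup $U$, the module $M^U$ is finitely generated and spans $\pi^U$. A
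$\Ql$-representation $\pi$ of finite length is {\em integral} if it has a
model over some $E$ which contains a lattice $M$. We shall enlarge $E$
whenever convenient. The representation $M\otimes_\Oc\Fl$ has finite length,
and its semisimplification $\bpi$ does not depend on $M$. If $M$ and $N$ are
lattices in $\pi$ and $\sigma$, then the functions with values in $M\otimes N$
form a lattice $M\times N$ in $\pi\times\sigma$, whose reduction is the
product of the reductions. The cuspidal support of an integral irreducible
representation consists of integral representations. For all this we refer to
\cite{V96}, I.9, II.4 and II.5.

\subsection{}
For an $m'\times m$ matrix $X$ over $F$, put
\[
g_X=\begin{pmatrix}0&1_m\\ 1_{m'}&X\end{pmatrix}\in G_{m+m'},
\]
and let $q^{r(X)}$ be the largest absolute value of a maximal minor of
$(1_{m'}\ X)$. The function $r$ takes nonnegative integer values and its
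fibres are compact and open. We give volume $1$ to the set of matrices with
entries in $O_F$. Let $s:\pi\otimes\sigma\to\sigma\otimes\pi$ be the flip.
Define $J_i:\pi\times\sigma\to\sigma\times\pi$ by
\[
(J_if)(\gamma)=\int_{r(X)=i}s\bigl(f(g_X\gamma)\bigr)\,dX
\qquad(\gamma\in\Gamma_{m+m'}),
\]
and set $J_{\pi,\sigma}(z)=\sum_{i\ge0}J_i\,z^i$. This formal series is the
standard intertwining integral $\pi_z\times\sigma\to\sigma\times\pi_z$. Each
integral above is a finite sum with coefficients in $\Zb[1/p]$, so the
definition makes sense over any ring of coefficients ({\it cf.}
\cite{Da}, \S7). We have:

\begin{itemize}
\item[(J1)] The maps $J_i$ are functorial in $\pi$ and $\sigma$ and commute
with change of coefficients. In particular, if $M\subset\pi$ and
$N\subset\sigma$ are stable $\Oc$-submodules, then
$J_i(M\times N)\subset N\times M$.
\item[(J2)] Under induction in stages,
\[
J_{\pi,\sigma\times\sigma'}=(1\times J_{\pi,\sigma'})\circ(J_{\pi,\sigma}\times1),
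\qquad
J_{\pi\times\pi',\sigma}=(J_{\pi,\sigma}\times1)\circ(1\times J_{\pi',\sigma}).
\]
\end{itemize}
The first property is clear, and the second is the usual consequence of
Fubini's theorem.

\subsection{}
Let now $\pi$ and $\sigma$ be integral irreducible $\Ql$-representations,
with cuspidal supports $\{\rho_i\}$ and $\{\rho'_k\}$. Let $\Sigma$ be the
finite set of all numbers $a$, $qa$, $q^{-1}a$, where $(\rho_i)_a\cong\rho'_k$
for some $i,k$. Comparing central characters, we see that $\Sigma$ consists
of units. We always assume that $\Sigma\subset E$. The following facts are
known.

\begin{proposition}\label{PRO1}
{\rm(i)} There is a nonzero polynomial $D(z)$ with roots in $\Sigma$ such
that $D(z)J_{\pi,\sigma}(z)f$ is a polynomial for every $f$. For
$a\notin\Sigma\cup\{0\}$, the map $J_{\pi,\sigma}(a)$ is a homomorphism
$\pi_a\times\sigma\to\sigma\times\pi_a$.

\noindent{\rm(ii)} One has
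$J_{\sigma,\pi}(z^{-1})J_{\pi,\sigma}(z)=j(z)\,{\rm id}$, where $j(z)$ is the
product of a unit, a power of $z$, and integral powers of the factors $z-a$,
$a\in\Sigma$.
\end{proposition}

\Proof
Embed $\pi$ and $\sigma$ in products of cuspidal representations. By (J1) and
(J2) we are reduced to the case where $\pi=\rho$ and $\sigma=\rho'$ are
cuspidal. Then $J_{\rho,\rho'}$ is rational, and it is regular at $a$ unless
$\rho_a\cong\rho'$ (\cite{Wa}, IV.1). By Shahidi \cite{Sh}, $j(z)^{-1}$ is,
up to a sign and the normalization of the measure, a product of two
Rankin--Selberg $\gamma$-factors. Inserting the $L$-factors of \cite{JPSS}
and the functional equation of the $\varepsilon$-factors, this reads
\[
j(z)=\pm\, p^{b/2}\prod_{a\,:\,\rho_a\cong\rho'}
\frac{(1-q^{-1}z/a)(1-q^{-1}a/z)}{(1-z/a)(1-a/z)}
\]
for some integer $b$.
\cqfd

\subsection{}\label{NORM}
For $a\in\Ql^{\,\times}$, let $o(\pi_a,\sigma)$ be the order of
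$J_{\pi,\sigma}(z)$ at $z=a$, that is, the minimum over all $f$ of the order
of $J_{\pi,\sigma}(z)f$. It is negative in case of a pole. The notation is
justified by the identity $J_{\pi_a,\sigma}(z)=J_{\pi,\sigma}(az)$. Put
\[
d(\pi_a,\sigma)=\ord_a j-o(\pi_a,\sigma)-o(\sigma_{1/a},\pi)\ \ge\ 0 .
\]
This is the $p$-adic version of the invariant $\mathfrak d$ of \cite{KKKO18}
(see \cite{LM26}). If $a\notin\Sigma$, both operators are regular and
$\ord_aj=0$, so all these integers vanish. We normalize $J$ by
\[
R_{\pi,\sigma}(z)=g_{\pi,\sigma}(z)\,J_{\pi,\sigma}(z),\qquad
g_{\pi,\sigma}(z)=\prod_{a\in\Sigma}(1-z/a)^{-o(\pi_a,\sigma)} .
\]
Then $R_{\pi,\sigma}(z)f$ is a polynomial for every $f$, and
$R_{\pi,\sigma}(a)$ is a nonzero homomorphism for every $a\neq0$. Since
$\Sigma$ consists of units, we have
\begin{equation}\label{UNIT}
g_{\pi,\sigma}(z)\in\Oc[[z]]^\times ,
\end{equation}
and Proposition~\ref{PRO1} (ii) gives
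\begin{equation}\label{RR}
R_{\sigma,\pi}(z^{-1})\,R_{\pi,\sigma}(z)
=u\,z^b\prod_{a\in\Sigma}(z-a)^{d(\pi_a,\sigma)}\ {\rm id},
\end{equation}
where $u$ is a unit and $b\in\Zb$.

If $\pi_a\times\sigma$ is irreducible, so is $\sigma\times\pi_a$, which has
the same class in the Grothendieck group. Both operators in (\ref{RR}) are
then invertible at $z=a$. Thus
\begin{equation}\label{IRRD}
\pi_a\times\sigma\ \mbox{ irreducible}\quad\Longrightarrow\quad
d(\pi_a,\sigma)=0 .
\end{equation}

When $\pi$ is real, we define its {\em defect} by
\[
\delta(\pi)=\frac12\sum_{a\neq1}d(\pi_a,\pi)\,v(1-a).
\]
Only the $a\equiv1$ contribute to this sum. Note that
$d(\pi_a,\pi)=d(\pi_{1/a},\pi)$, since the right-hand side of (\ref{RR}) is
invariant under $z\mapsto z^{-1}$ when $\sigma=\pi$. If the cuspidal support
of $\pi$ lies in $\nu^{\Zb}$, then $\Sigma\subset q^{\Zb}$ and
$\delta(\pi)=v(h_\pi)$, where $h_\pi$ is given by (\ref{HOOK}) with
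$d_j=d(\pi\nu^j,\pi)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schur relations and reduction modulo $\ell$}\label{SECT3}

\subsection{}
Let $M$ be a lattice in a representation of $G_m$, and let $U$ be an open
pro-$p$ subgroup. Averaging over $U$ defines a projector $e_U:M\to M^U$. We
denote by $A_U(M)$ the $\Oc$-span in $\End_\Oc(M^U)$ of the operators
$e_U\,g$, $g\in G_m$. This is the image of the Hecke algebra of $(G_m,U)$
with coefficients in $\Oc$.

\begin{proposition}\label{PRO2}
Let $\Pi$ be an admissible $E$-representation of $G_m$ with a lattice $M$.
Suppose that there are $g(z)\in\Oc[[z]]$ and $c\in E$ such that, for every
$f\in\Pi\times\Pi$, the series $g(z)J_{\Pi,\Pi}(z)f$ is a polynomial whose
value at $z=1$ is $cf$. Then for every $U$,
\[
c\,\End_\Oc(M^U)\subset A_U(M).
\]
In particular, if $c$ is a unit and $\Pi\ne0$, then $M\otimes\Fl$ is
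irreducible.
\end{proposition}

\Proof
Let $(e_i)$ be a basis of $M^U$, and let $(e_i^*)$ be the dual basis of
$W=\Hom_\Oc(M^U,\Oc)$. We let $G_m$ act trivially on $W$. Let $N$ be the
$\Oc[G_m]$-submodule of $M\otimes W$ generated by
$\iota=\sum_ie_i\otimes e_i^*$. Under the identification
$M^U\otimes W=\End_\Oc(M^U)$, the element $\iota$ is the identity, and
therefore
\[
N^U=e_UN=A_U(M).
\]

Both $\Pi\times(\Pi\otimes W)$ and $(\Pi\otimes W)\times\Pi$ are identified
with $(\Pi\times\Pi)\otimes W$, and by functoriality $J_{\Pi,\Pi\otimes W}$
becomes $J_{\Pi,\Pi}\otimes1$. Hence, for $f\in\Pi\times(\Pi\otimes W)$, the
series $g(z)J_{\Pi,\Pi\otimes W}(z)f$ is a polynomial. Its value at $z=1$ is
the function $c\,(\theta\circ f)$, where
\[
\theta\bigl(x\otimes(y\otimes w)\bigr)=(x\otimes w)\otimes y
\qquad(x,y\in\Pi,\ w\in W).
\]
If $f\in M\times N$, all the coefficients of this polynomial lie in
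$N\times M$, by (J1) and because $g\in\Oc[[z]]$. So their sum
$c\,(\theta\circ f)$ lies in $N\times M$.

Every vector of $M\otimes N$ is the value at $1$ of some $f\in M\times N$:
take $f$ with small support modulo the parabolic subgroup. Given $x\in M^U$,
choose $f$ with $f(1)=x\otimes\iota$. We get
\[
c\sum_i\,(x\otimes e_i^*)\otimes e_i\ \in\ N\otimes M .
\]
Applying the linear form $e_i^*\circ e_U$ to the second factor, we find that
$c\,(x\otimes e_i^*)$ belongs to $N$, hence to $N^U=A_U(M)$. The elements
$x\otimes e_i^*$ span $\End_\Oc(M^U)$, which proves the inclusion.

If $c$ is a unit, then for every $U$ the space $(M\otimes\Fl)^U$ is zero or a
simple module over the Hecke algebra. Hence $M\otimes\Fl$ is irreducible.
\cqfd

\subsection{}
We can now prove the main result.

\begin{theorem}\label{TH1}
Let $\pi$ be an integral irreducible $\Ql$-representation of $GL(m,F)$.

\noindent{\rm(a)} Suppose that $\pi$ is real. Then $R_{\pi,\pi}(1)$ is a
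scalar $c_\pi$ of valuation $\delta(\pi)$, and for every lattice $M$ of $\pi$
and every open pro-$p$ subgroup $U$,
\[
c_\pi\End_\Oc(M^U)\subset A_U(M).
\]

\noindent{\rm(b)} The following conditions are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\pi_a\times\pi$ is irreducible for every $a\equiv1$;
\item[{\rm(ii)}] $\pi$ is real and $\delta(\pi)=0$;
\item[{\rm(iii)}] $\bpi$ and $\bpi\times\bpi$ are irreducible.
\end{itemize}
\end{theorem}

\Proof
(a) By Schur's lemma $R_{\pi,\pi}(1)$ is a scalar $c_\pi$. By (\ref{IRRD}) we
have $d(\pi,\pi)=0$, and (\ref{RR}) at $z=1$ gives
\[
c_\pi^2=u\prod_{a\neq1}(1-a)^{d(\pi_a,\pi)} .
\]
Thus $v(c_\pi)=\delta(\pi)$. By (\ref{UNIT}), Proposition~\ref{PRO2} applies
with $g=g_{\pi,\pi}$.

(b) Assume (i). Taking $a=1$ shows that $\pi$ is real, and $\delta(\pi)=0$ by
(\ref{IRRD}).

Assume (ii). Then $c_\pi$ is a unit, so $\bpi$ is irreducible. Let
$\Pi=\pi\times\pi$. By (J2), the operator $g_{\pi,\pi}(z)^4J_{\Pi,\Pi}(z)$ on
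$\pi\times\pi\times\pi\times\pi$ is a composition of four operators, each
obtained by applying $R_{\pi,\pi}(z)$ to two adjacent factors. It is
therefore polynomial on every vector, with value $c_\pi^4$ at $z=1$.
Proposition~\ref{PRO2}, applied to $\Pi$, shows that $\bpi\times\bpi$ is
irreducible.

Assume (iii). For $a\equiv1$, the representation $\pi_a\times\pi$ is integral
and its reduction $\bpi\times\bpi$ is irreducible. Hence it is irreducible.
\cqfd

When these conditions hold we say that $\pi$ has {\em defect zero}.

\bigskip\noindent
{\bf Remarks 1} \quad Part (a) also controls the lattices of a real
representation of positive defect. If $M'\subset M$ is a second lattice, not
contained in $\varpi M$, then $c_\pi M\subset M'$. Indeed, for small $U$ the
module $M'^{\,U}$ contains a vector which generates $M^U$ over
$\End_\Oc(M^U)$.

\smallskip\noindent
{\bf 2} \quad Let $n$ be the order of $q$ modulo $\ell$, and suppose that the
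cuspidal support of $\pi$ lies in $\nu^{\Zb}$. Since $\Sigma\subset q^{\Zb}$,
the representation $\pi$ has defect zero if and only if $\pi\nu^{jn}\times\pi$
is irreducible for all $j\ge0$. This depends only on $n$ and on the
multisegment of $\pi$. If the support is contained in
$\{\nu^{i+1},\ldots,\nu^{i+w}\}$, then $d_j=0$ for $j>w$. So every real $\pi$
with such a support remains irreducible as soon as $n>w$. For affine Hecke
algebras, the example of \cite{Wi} shows that this last statement fails
without the hypothesis of reality.

\smallskip\noindent
{\bf 3} \quad The trivial representation of $G_m$ always remains irreducible,
although its defect is positive when $n\le m$. The same happens for the
trivial character of a finite group.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products and poles modulo $\ell$}\label{SECT4}

\subsection{}
We need a form of the key lemma of \cite{KKKO15} and \cite{LM18} which is
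valid over $\Fl$. We include a proof.

\begin{lemma}\label{LEM1}
Let $\pi_1,\pi_2,\pi_3$ be nonzero $\Fl$-representations of
$G_{m_1},G_{m_2},G_{m_3}$. Let $S\subset\pi_1\times\pi_2$ and
$S'\subset\pi_2\times\pi_3$ be subrepresentations such that
$\pi_1\times S'\subset S\times\pi_3$. If evaluation at $1$ maps $S'$ onto
$\pi_2\otimes\pi_3$, then $S=\pi_1\times\pi_2$.
\end{lemma}

\Proof
Let $\tau,\tau'$ be two representations and let $\xi\in\tau\otimes\tau'$. For
large $i$ there is a unique $f_{i,\xi}\in\tau\times\tau'$ with the following
properties: it is fixed by the principal congruence subgroup of level $i$,
its value at $1$ is $\xi$, and its restriction to $\Gamma$ is supported on
the matrices which are block triangular modulo the $i$th power of the maximal
ideal of $O_F$. An arbitrary $f\in\tau\times\tau'$ takes finitely many values
$\xi$ on $\Gamma$, and for all large $i$ it is a sum of $\Gamma$-translates
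of the corresponding $f_{i,\xi}$. It is therefore enough to show that, given
$x_1\in\pi_1$ and $x_2\in\pi_2$, we have $f_{i,x_1\otimes x_2}\in S$ for all
large $i$.

Choose $x_3\neq0$ in $\pi_3$, and $f'\in S'$ with $f'(1)=x_2\otimes x_3$.
Regard $\Phi=f_{i,x_1\otimes f'}\in\pi_1\times S'$ as a function with values
in $\pi_1\otimes\pi_2\otimes\pi_3$. Since $\Phi\in S\times\pi_3$, its
restriction to $\Gamma_{m_1+m_2}\times\{1\}$ belongs to $S\otimes\pi_3$.
Looking at its support, its invariance and its value at $1$, we see that this
restriction is $f_{i,x_1\otimes x_2}\otimes x_3$.
\cqfd

\subsection{}
Let $\pi$ and $\sigma$ be integral and irreducible, with lattices $M$ and
$N$. By (J1) and (\ref{UNIT}), $R_{\pi,\sigma}(z)$ maps $M\times N$ to
$(N\times M)[z]$. Its reduction $\bar R_{\pi,\sigma}(z)$ is not identically
zero, by (\ref{RR}). If $\bpi$ and $\bsi$ are irreducible, it follows that
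$J_{\bpi,\bsi}=\bar g_{\pi,\sigma}^{\,-1}\bar R_{\pi,\sigma}$ is rational and
nonzero, so that $o(\bpi,\bsi)$ and $d(\bpi,\bsi)$ can be defined as in
\ref{NORM}.

\begin{theorem}\label{TH2}
Let $\pi$ have defect zero, and let $\sigma$ be an integral irreducible
representation of $GL(m',F)$.

\noindent{\rm(a)} If $\pi_a\times\sigma$ is irreducible for all $a\equiv1$,
then $\bpi\times\tau$ is irreducible for every irreducible constituent $\tau$
of $\bsi$.

\noindent{\rm(b)} Suppose that $\bsi$ is irreducible. Then $\bpi\times\bsi$
is irreducible if and only if $\pi_a\times\sigma$ is irreducible for all
$a\equiv1$. Moreover,
\[
o(\bpi,\bsi)=\sum_{a\equiv1}o(\pi_a,\sigma),\qquad
d(\bpi,\bsi)=\sum_{a\equiv1}d(\pi_a,\sigma).
\]
\end{theorem}

\Proof
(a) By (\ref{IRRD}) and (\ref{RR}), the map
$R_{\sigma,\pi}(1)R_{\pi,\sigma}(1)$ is multiplication by a unit. By (J1),
the reductions of both operators pass to any subquotient $\tau$ of
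$N\otimes\Fl$. We obtain a polynomial operator
$R_\tau(z)=\bar g_{\pi,\sigma}(z)J_{\bpi,\tau}(z)$ such that
$R_\tau(1):\bpi\times\tau\to\tau\times\bpi$ is injective.

Let $S$ be a nonzero subrepresentation of $\bpi\times\tau$. By (J2),
\[
\bar g_{\pi,\pi}(z)\,\bar g_{\pi,\sigma}(z)\,J_{\bpi,\bpi\times\tau}(z)
=(1\times R_\tau(z))\circ(\bar R_{\pi,\pi}(z)\times1),
\]
and by (J1) the coefficients of this operator map $\bpi\times S$ into
$S\times\bpi$. Its value at $z=1$ is $\bar c_\pi\,(1\times R_\tau(1))$, with
$\bar c_\pi\neq0$. Hence $\bpi\times S'\subset S\times\bpi$, where
$S'=R_\tau(1)S\neq0$. The values at $1$ of the elements of $S'$ form a
nonzero subrepresentation of the irreducible representation
$\tau\otimes\bpi$. So Lemma~\ref{LEM1} applies, and $S=\bpi\times\tau$.

(b) The first assertion follows from (a), together with the fact that a
representation with irreducible reduction is irreducible. For the two
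formulas, it is enough to prove that $\bar R_{\pi,\sigma}(1)$ and
$\bar R_{\sigma,\pi}(1)$ are nonzero. They are then obtained by reducing
$g_{\pi,\sigma}$ and (\ref{RR}).

We first show that
\begin{equation}\label{HOM}
\dim\Hom(\bpi\times\bsi,\ \bsi\times\bpi)=1 .
\end{equation}
Let $\phi$ be the first nonzero coefficient in the expansion of
$\bar R_{\pi,\sigma}(z)$ in powers of $z-1$. It is a homomorphism
$\bpi\times\bsi\to\bsi\times\bpi$. Let $\psi$ be any other. By (J1),
\[
(\psi\times1)\circ J_{\bpi,\bpi\times\bsi}(z)
=J_{\bpi,\bsi\times\bpi}(z)\circ(1\times\psi).
\]
Expand both sides by (J2), normalize, and take leading coefficients at $z=1$.
Since $\bar R_{\pi,\pi}(1)$ is a nonzero scalar, we get
\[
(\psi\times1)\circ(1\times\phi)=(\phi\times1)\circ(1\times\psi).
\]
Consider the maps
\[
\beta=(\phi,\psi):\bpi\times\bsi\to(\bsi\oplus\bsi)\times\bpi,\qquad
\alpha=(\psi,-\phi):\bpi\times(\bsi\oplus\bsi)\to\bsi\times\bpi .
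\]
The last identity says that $\bpi\times\im\beta\subset\Ker\alpha\times\bpi$.
The values at $1$ of the elements of $\im\beta$ form a subrepresentation
$\bsi\otimes\bpi\otimes V$ of $\bsi\otimes\bpi\otimes\Fl^{\,2}$, for some
subspace $V$. If $V=\Fl^{\,2}$, Lemma~\ref{LEM1} gives $\alpha=0$, which is
absurd. So $V$ is killed by a nonzero linear form, and the corresponding
linear combination of $\phi$ and $\psi$ is zero. This proves (\ref{HOM}).

Now let $B$ be the localization of $\Oc[z]$ at the ideal $(\varpi,z-1)$. It
is a factorial local ring; let $\mathfrak n$ be its maximal ideal. The
$\Oc$-module $N\times M$ is free. Fix a basis, and let $I$ be the ideal of
$B$ generated by the coordinates of all the $R_{\pi,\sigma}(z)f$,
$f\in M\times N$. Let $\lambda:I/\mathfrak nI\to\Fl$ be a
$B/\mathfrak n$-linear map. Applying $\lambda$ to these coordinates gives a
linear map $\psi_\lambda:\bpi\times\bsi\to\bsi\times\bpi$. The operator
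$R_{\pi,\sigma}(z)$ intertwines two $B$-linear actions of $G_{m+m'}$ which
reduce modulo $\mathfrak n$ to $\bpi\times\bsi$ and $\bsi\times\bpi$, so
$\psi_\lambda$ is a homomorphism. The map $\lambda\mapsto\psi_\lambda$ is
injective, because the coordinates span $I/\mathfrak nI$. By (\ref{HOM}) and
Nakayama's lemma, $I$ is principal.

If $I\neq B$, it is contained in a prime ideal of height one. This ideal is
generated either by $\varpi$ or by a polynomial having a root $a\neq0$. In
the first case $\bar R_{\pi,\sigma}(z)=0$, and in the second
$R_{\pi,\sigma}(a)=0$. Both are impossible. Hence $I=B$, that is,
$\bar R_{\pi,\sigma}(1)\neq0$.

Finally, the contragredient of $\pi$ also has defect zero, by condition (i)
of Theorem~\ref{TH1}. Applying (\ref{HOM}) to the contragredients of $\pi$
and $\sigma$ and transposing, we get
$\dim\Hom(\bsi\times\bpi,\bpi\times\bsi)=1$. The same argument then gives
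$\bar R_{\sigma,\pi}(1)\neq0$.
\cqfd

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Affine Hecke algebras and Zelevinsky's involution}\label{SECT5}

\subsection{}
In this subsection $\Oc$ is an arbitrary discrete valuation ring, with
valuation $v$ and field of fractions $E$, and $t\in\Oc^\times$. Let $\Hh_m$
be the affine Hecke algebra of $GL(m)$ over $\Oc$, with the generators
$T_1,\ldots,T_{m-1}$, $y_1^{\pm1},\ldots,y_m^{\pm1}$ of \cite{LTV}. Thus
$(T_i-t)(T_i+1)=0$ and $T_iy_iT_i=t\,y_{i+1}$. For modules $M$ and $N$ over
$\Hh_m$ and $\Hh_{m'}$, put
\[
M\times N=\Hh_{m+m'}\otimes_{\Hh_m\otimes\Hh_{m'}}(M\otimes N)
=\bigoplus_xT_x\otimes(M\otimes N),
\]
where $x$ runs over the shortest coset representatives. We write $f(1)$ for
the component of $f\in M\times N$ indexed by $x=1$. Let $M_a$ be the twist of
$M$ by $y_i\mapsto ay_i$. The above decomposition identifies the spaces of
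all the $M_a\times N$.

The classical intertwiners
\[
\varphi_i=T_i-\frac{t-1}{1-y_i/y_{i+1}}
\]
satisfy the braid relations, permute the $y_j$, and have square
\begin{equation}\label{SQ}
\varphi_i^2=\frac{(t-\xi)(t-\xi^{-1})}{(1-\xi)(1-\xi^{-1})},
\qquad \xi=y_i/y_{i+1}.
\end{equation}
Let $\varphi$ be their product along a reduced expression of the permutation
which exchanges the two blocks, so that
$(h\otimes h')\varphi=\varphi\,(h'\otimes h)$ for $h\in\Hh_m$ and
$h'\in\Hh_{m'}$. Define $J_{M,N}(z):M_z\times N\to N\times M_z$ by
\[
h\otimes(\mu\otimes\mu')\longmapsto h\varphi\otimes(\mu'\otimes\mu).
\]
One has $\varphi=\sum_xT_x\,g_x$, where the $g_x$ are polynomials over
$\Zb[t]$ in the elements $(1-y_i/y_j)^{-1}$, $i\le m'<j$. On $N\otimes M_z$
these elements expand as power series in $z$ whose coefficients are Laurent
polynomials over $\Zb$ in the $y$'s. Hence $J_{M,N}(z)$ is a power series
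satisfying (J1). Property (J2) follows by concatenating reduced expressions.

Call a finite-dimensional module over $E\otimes\Hh_m$ {\em integral} if the
eigenvalues of the $y_i$ lie in $\Oc^\times$. An absolutely simple integral
module contains a stable lattice, since $\Hh_m$ is finite over its centre.
Let $L$ and $L'$ be two such modules, with central characters $\{b_i\}$ and
$\{b'_k\}$. The operator $J_{L,L'}(z)$ is rational, with poles among the
$b'_k/b_i$. By (\ref{SQ}), $J_{L',L}(z^{-1})J_{L,L'}(z)$ is the scalar
obtained by multiplying the right-hand sides of (\ref{SQ}) for all
$\xi=zb_i/b'_k$. So Proposition~\ref{PRO1} holds, with $\Sigma$ the set of
units $t^\epsilon b'_k/b_i$, $\epsilon\in\{0,\pm1\}$. We define $R$, $d$ and
$\delta$ as in \ref{NORM}, and we call $L$ real if $L\times L$ is absolutely
simple.

\begin{theorem}\label{TH3}
Let $L$ be an absolutely simple integral module, let $M$ be a stable lattice
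in $L$, and let $\bar M$ be its reduction.

\noindent{\rm(a)} If $L$ is real, the image of $\Hh_m$ in $\End_\Oc(M)$
contains $c\,\End_\Oc(M)$, where $v(c)=\delta(L)$.

\noindent{\rm(b)} The following conditions are equivalent:
\begin{itemize}
\item[{\rm(i)}] $L_a\times L$ is absolutely simple for every $a\in\Oc$ with
$v(a-1)>0$;
\item[{\rm(ii)}] $L$ is real and $\delta(L)=0$;
\item[{\rm(iii)}] $\bar M$ and $\bar M\times\bar M$ are absolutely simple.
\end{itemize}
\end{theorem}

\Proof
The implication (\ref{IRRD}) holds because $L_a\times L$ and $L\times L_a$
have the same dimension. Apart from this, Section~\ref{SECT3} uses only (J1),
(J2), Proposition~\ref{PRO1}, and the fact that $f\mapsto f(1)$ maps
$M\times N$ onto $M\otimes N$. So the proofs of Proposition~\ref{PRO2} and
Theorem~\ref{TH1} apply, with $M$ in place of $M^U$ and $N=\Hh_m\,\iota$.
\cqfd

\subsection{}
Let $\m$ be a multisegment over $\Zb$, and let $\m[j]$ be its translate by
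$j$. For a parameter $t$ of infinite order in a field of characteristic $0$,
let $L_\m$ be the simple module labelled by $\m$ as in \cite{LTV}, 2.2. It is
defined over $\Qb(t)$, and the decomposition of the products
$L_\m\times L_\n$ does not depend on $t$ \cite{CG}. Given $n\ge2$, we say
that $\m$ is an {\em $n$-core} if
\[
L_{\m[jn]}\times L_\m\quad\mbox{is simple for all } j\ge0 .
\]
We denote by $\overline\m$ the image of $\m$ in the set of multisegments over
$\Zb/n\Zb$. Recall that Zelevinsky's involution $\tau$ is defined by
$T_i\mapsto-tT_{m-i}^{-1}$ and $y_j\mapsto y_{m+1-j}$. Its action on
multisegments over $\Zb$ is described in \cite{MW}, and its action on
aperiodic multisegments over $\Zb/n\Zb$ in \cite{LTV}.

\begin{corollary}\label{COR1}
Let $\m$ be an $n$-core.

\noindent{\rm(a)} Let $\zeta$ be an element of order $n$ in a field $K$ of
arbitrary characteristic. The specialization of $L_\m$ at $t=\zeta$ is
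absolutely simple and real. In particular, the character of this simple
module does not depend on $K$.

\noindent{\rm(b)} The multisegment $\overline\m$ is aperiodic, and for
$K=\Cb$ this specialization is $L_{\overline\m}$.

\noindent{\rm(c)} The multisegment $\m^\tau$ is an $n$-core, and
$(\overline\m)^\tau=\overline{\m^\tau}$.
\end{corollary}

\Proof
(a) We may assume that $K$ is generated by $\zeta$. In characteristic $0$,
take $\Oc=K[[\hbar]]$ and $t=\zeta+\hbar$. In characteristic $\ell$, take for
$\Oc$ the ring of Witt vectors of $K$, and for $t$ a lift of $\zeta$ which is
not a root of unity. We have $\Sigma\subset t^{\Zb}$, and $v(t^j-1)>0$ if and
only if $n$ divides $j$. Hence $L_\m$ is real of defect $0$, and
Theorem~\ref{TH3} applies.

(b) Choose a prime $\ell$ congruent to $1$ modulo $n$ and a prime $p$ of
order $n$ modulo $\ell$, and let $F=\Qb_p$. Zelevinsky's representation
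$Z(\m)$ has defect zero, as one sees on Iwahori-fixed vectors, so its
reduction is irreducible. This reduction embeds in a representation induced
from characters of the torus, because $Z(\m)$ does. Now the reduction of
$Z(\m)$ always contains $Z(\overline\m)$, and the cuspidal support of
$Z(\overline\m)$ consists of characters only if $\overline\m$ is aperiodic
(\cite{MS14}, \S9). So $\overline\m$ is aperiodic.

Let $M_\n$ be the product of the one-dimensional modules attached to the
segments of $\n$. In the Grothendieck group, $[L_\m]-[M_\m]$ is a linear
combination of classes $[M_\n]$ with $\m\lhd\n$ in the closure order of
graded nilpotent orbits. For such an $\n$ we have
$\overline\m\lhd\overline\n$: the degeneration survives when the grading is
reduced modulo $n$, and it remains strict because the Jordan types differ. By
definition (\cite{LTV}, 2.2), $L_{\overline\m}$ occurs in $M_{\overline\m}$
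and in none of these $M_{\overline\n}$. So it occurs in the specialization of
$L_\m$, which is simple by (a).

(c) The involution $\tau$ reverses products and commutes with translations,
so $\m^\tau$ is an $n$-core. Being defined over $\Zb[t,t^{-1}]$, it also
commutes with specialization. We conclude by applying (b) to $\m$ and to
$\m^\tau$.
\cqfd

\noindent
{\bf Remarks 1} \quad Let $\lambda$ be a partition, and let
$\m_\lambda=\sum_i[1-i,\lambda_i-i]$. Leclerc, Nazarov and Thibon \cite{LNT}
have shown that, for $j\ge0$, the module $L_{\m_\lambda[j]}\times
L_{\m_\lambda}$ is simple if and only if $j$ is not a hook length of
$\lambda$. Thus $\m_\lambda$ is an $n$-core if and only if $\lambda$ is an
$n$-core in the usual sense. In this case (a) is the classical irreducibility
of the Specht modules labelled by cores, and (c) amounts to the fact that
Mullineux's bijection sends a core to its conjugate. These examples also show
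that representations of defect zero occur for arbitrarily large $m$ when $n$
is fixed.

\smallskip\noindent
{\bf 2} \quad If $\m$ has no repeated segment, the condition can be tested by
linear algebra. Indeed, by a recent theorem of Lapid and M\'{\i}nguez
\cite{LM26}, $L_\m$ is then real if and only if the corresponding irreducible
component of Lusztig's nilpotent variety contains a rigid module $x$ over the
preprojective algebra, and in that case $L_{\m[j]}\times L_\m$ is simple if
and only if ${\rm Ext}^1(x,x[j])=0$, where $x[j]$ is the translate of $x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}\small

\bibitem{Ar} S. Ariki, {\it On the decomposition numbers of the Hecke algebra
of $G(m,1,n)$}, J. Math. Kyoto Univ. {\bf 36} (1996), 789--808.

\bibitem{Be} J. Bernstein, {\it $P$-invariant distributions on $GL(N)$ and
the classification of unitary representations of $GL(N)$ (non-archimedean
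case)}, Lecture Notes in Math. {\bf 1041}, Springer, 1984, 50--102.

\bibitem{BN} R. Brauer, C. Nesbitt, {\it On the modular characters of
groups}, Ann. of Math. {\bf 42} (1941), 556--590.

\bibitem{CG} N. Chriss, V. Ginzburg, {\it Representation theory and complex
geometry}, Birkh\"auser, 1997.

\bibitem{Da} J.-F. Dat, {\it $\nu$-tempered representations of $p$-adic
groups, I: $l$-adic case}, Duke Math. J. {\bf 126} (2005), 397--469.

\bibitem{Dr} J. Droschl, {\it On modular representations of inner forms of
$GL_n$ over a local non-archimedean field}, preprint, 2024.

\bibitem{JPSS} H. Jacquet, I. Piatetski-Shapiro, J. Shalika,
{\it Rankin--Selberg convolutions}, Amer. J. Math. {\bf 105} (1983),
367--464.

\bibitem{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, {\it Simplicity
of heads and socles of tensor products}, Compos. Math. {\bf 151} (2015),
377--396.

\bibitem{KKKO18} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, {\it Monoidal
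categorification of cluster algebras}, J. Amer. Math. Soc. {\bf 31} (2018),
349--426.

\bibitem{LM16} E. Lapid, A. M\'{\i}nguez, {\it On parabolic induction on
inner forms of the general linear group over a non-archimedean local field},
Selecta Math. {\bf 22} (2016), 2347--2400.

\bibitem{LM18} E. Lapid, A. M\'{\i}nguez, {\it Geometric conditions for
$\Box$-irreducibility of certain representations of the general linear group
over a non-archimedean local field}, Adv. Math. {\bf 339} (2018), 113--190.

\bibitem{LM26} E. Lapid, A. M\'{\i}nguez, {\it Socle formulas for rigid
irreducible components of Lusztig's nilpotent varieties in type $A$},
arXiv:2610.26764.

\bibitem{LNT} B. Leclerc, M. Nazarov, J.-Y. Thibon, {\it Induced
representations of affine Hecke algebras and canonical bases of quantum
groups}, in: Studies in memory of Issai Schur, Progr. Math. {\bf 210},
Birkh\"auser, 2003, 115--153.

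\bibitem{LTV} B. Leclerc, J.-Y. Thibon, E. Vasserot, {\it Zelevinsky's
involution at roots of unity}, J. reine angew. Math. {\bf 513} (1999),
33--51.

\bibitem{Mc} P. J. McNamara, {\it Cluster monomials are dual canonical},
preprint, 2021.

\bibitem{MS14} A. M\'{\i}nguez, V. S\'echerre, {\it Repr\'esentations lisses
modulo $\ell$ de $GL_m(D)$}, Duke Math. J. {\bf 163} (2014), 795--887.

\bibitem{MW} C. Moeglin, J.-L. Waldspurger, {\it Sur l'involution de
Zelevinski}, J. reine angew. Math. {\bf 372} (1986), 136--177.

\bibitem{Sh} F. Shahidi, {\it Fourier transforms of intertwining operators
and Plancherel measures for $GL(n)$}, Amer. J. Math. {\bf 106} (1984),
67--111.

\bibitem{V96} M.-F. Vign\'eras, {\it Repr\'esentations $l$-modulaires d'un
groupe r\'eductif $p$-adique avec $l\neq p$}, Progr. Math. {\bf 137},
Birkh\"auser, 1996.

\bibitem{V98} M.-F. Vign\'eras, {\it Induced $R$-representations of $p$-adic
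reductive groups}, Selecta Math. {\bf 4} (1998), 549--623.

\bibitem{Wa} J.-L. Waldspurger, {\it La formule de Plancherel pour les
groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu
{\bf 2} (2003), 235--333.

\bibitem{Wi} G. Williamson, {\it On an analogue of the James conjecture},
Represent. Theory {\bf 18} (2014), 15--27.

\bibitem{Ze} A. Zelevinsky, {\it Induced representations of reductive
$p$-adic groups II. On irreducible representations of $GL(n)$}, Ann. Sci.
\'Ecole Norm. Sup. {\bf 13} (1980), 165--210.

\end{thebibliography}

\end{document}
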